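\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{con}{Conjecture}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\su}{\subseteq}
\newcommand{\lfun}{\longrightarrow}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Bridgeland Stability of Line Bundles\\ via the Positive Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
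\maketitle

\begin{abstract}
We give a short proof of the theorem of Arcara and Miles on the objects that destabilize a line bundle $L$, or its shift $L[1]$, for the Bridgeland stability conditions on a surface that come from divisors.
The proof works on every smooth complex projective surface, so it also recovers M\"akel\"a's extension of their theorem.
It shows in addition that a destabilizing subobject of largest slope is $L(-C)$, respectively $L(C)|_C$, for a curve $C$ with $C^2<0$.
The main step is to merge adjacent Harder-Narasimhan factors until their slopes are ordered by the positive cone.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective surface $S$, and let $\sigma_{D,H}$ be one of the Bridgeland stability conditions constructed in \cite{AB}, with heart $\cA$ and slope $\beta$ (see Section \ref{BSCs}).
Exactly one of $L$ and $L[1]$ lies in $\cA$, and we call it $B$.
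Its subobjects can have large rank, but the most obvious ones come from curves.
As in \cite{AM}, a \emph{curve} $C$ is a non-zero effective divisor, not necessarily reduced or irreducible. We set
$$ B_C=L(-C)\ \text{ if } B=L, \qquad B_C=L(C)|_C\ \text{ if } B=L[1]. $$
There is a natural map $B_C\to B$ in both cases.
Arcara and Miles predicted that these maps account for every failure of stability.

\begin{con}[{\cite[Conjecture 1]{AM}}]
The object $B$ is destabilized only by objects $B_C$ with $C^2<0$.
\end{con}

Their main theorem \cite[Theorem 1.1]{AM} confirms this when $S$ has no curve of negative self-intersection, and when $S$ has Picard rank $2$ and exactly one such irreducible curve.
Our aim is to give a short proof, which needs neither hypothesis.
We say that $E$ \textbf{weakly destabilizes} $B$ if it is a non-zero proper subobject of $B$ in $\cA$ with $\beta(E)\geq\beta(B)$.

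\begin{thm}\label{main}
Suppose that $E$ weakly destabilizes $B$.
Then there is a curve $C$ with $C^2<0$ such that $B_C\su B$ in $\cA$, and either $E=B_C$ or $\beta(B_C)>\beta(E)$.
\end{thm}

Thus, if $B$ is not stable (resp.\ not semistable), some subobject $B_C$ with $C^2<0$ has slope at least (resp.\ greater than) that of $B$.
On an actual wall, where $B$ is semistable, \emph{every} weakly destabilizing subobject has this form.
The last alternative in the theorem is needed once $B$ is unstable \cite[Example 3.2]{Mak}.

For their two classes of surfaces, Arcara and Miles also determine which curves matter. We recover this too, in any Picard rank.

\begin{cor}\label{cases}
\mbox{}
\begin{itemize}
\item If no irreducible curve on $S$ has negative self-intersection, then $B$ is stable.
\item If $C_1$ is the only such curve and $E$ weakly destabilizes $B$, then so does $B_{C_1}$, and either $E=B_{C_1}$ or $\beta(B_{C_1})>\beta(B)$.
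\end{itemize}
\end{cor}

The proof in \cite{AM} classifies the walls in three-dimensional slices of the space of stability conditions, and compares them using the nested wall theorem of \cite{Mac}.
Mizuno and Yoshida \cite{MY} carried that method to the del Pezzo surface of Picard rank $3$.
The work closest to ours is that of M\"akel\"a \cite[Theorem 1.1]{Mak}, who proved on every surface that the objects $B_C$ with $C^2<0$ detect the failure of stability and of semistability.
That result compares $B_C$ with $B$ and not with $E$. Whether $B_C$ can be taken to have maximal slope is asked in the introduction of \cite{MY}, and Theorem \ref{main} shows that it can (Remark \ref{maximal}).

Several of our steps come from these papers.
Lowering the rank of a subobject by removing one end of a Harder-Narasimhan filtration is the idea of Bertram's Lemma (\cite[Lemma 6.3]{ABCH}, \cite[Lemma 4.7]{AM}).
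The identity \eqref{square} below (for $b=\beta(L)$), and the idea of reaching rank one by adding two classes of the positive cone, appear in \cite{Mak}.

The simplification lies in showing that those two classes are in the positive cone.
Induction on the rank controls only partial sums of Harder-Narasimhan factors.
M\"akel\"a therefore lifts all of the factors to a larger Lorentzian space and proves an ordered partial-sum estimate there \cite[Sections 3 and 4]{Mak}.
We use neither the lifts nor the estimate.
We merge adjacent factors for as long as the Bogomolov inequality survives, after which the positivity of one end factor passes to all the others by addition.
The same lemma handles $L[1]$ directly, so the derived duality used in \cite{AM} and \cite{Mak} is not needed either.
The stability condition stays fixed throughout, and the only tools beyond its definition are the Bogomolov inequality and the Hodge Index Theorem.

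Section \ref{BSCs} recalls the stability conditions.
Section \ref{prelims} proves the two lemmas on which the argument rests, and treats the subobjects $B_C$.
Theorem \ref{main} is proved for $L$ in Section \ref{stabL} and for $L[1]$ in Section \ref{stabL1}, and Section \ref{fewcurves} deduces Corollary \ref{cases}.

\section{Bridgeland stability conditions}\label{BSCs}

We refer to \cite{Bri} for the general theory and to \cite{AB} for the following construction.
Fix $\bR$-divisors $D$ and $H$ with $H$ ample. For a sheaf $F$ of rank $r>0$, put
$$ \nu(F)=\frac{c_1(F)}{r}\in N^1(S)_\bR, \qquad \Delta(F)=c_1(F)^2-2r\ch_2(F). $$
A non-zero torsion-free sheaf has a Harder-Narasimhan (HN) filtration for the Mumford slope $\mu_H=\nu.H$. Its factors are torsion-free and $\mu_H$-semistable, with strictly decreasing slopes.
The \textbf{Bogomolov inequality} states that $\Delta(F)\geq0$ for every torsion-free $\mu_H$-semistable sheaf $F$.
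See \cite[Theorem 3.4.1]{HL}, and \cite[Corollary 2.27 and Theorem 5.1]{GKP} for real $H$.

Let $\cT$ consist of the sheaves whose quotient by torsion has all HN slopes $>D.H$, and let $\cF$ consist of the torsion-free sheaves with all HN slopes $\leq D.H$.
The class $\cT$ contains the torsion sheaves and is closed under quotients and extensions, and $\cF$ is closed under subsheaves.
The heart of $\sigma_{D,H}$ is the Abelian category $\cA$ of complexes $E\in D^b(\Coh S)$ with $H^{-1}(E)\in\cF$, $H^0(E)\in\cT$ and no other cohomology.
The central charge is
$$ \cZ(E)=\Big(-\ch_2(E)+c_1(E).D-\frac{\rk(E)}{2}(D^2-H^2)\Big)+i\big(c_1(E)-\rk(E)D\big).H. $$
For $0\neq E\in\cA$ it lies in the upper half plane or on the negative real axis, and we set $\beta(E)=-\Real\cZ(E)/\Imag\cZ(E)\in(-\infty,\infty]$.
An object is stable (resp.\ semistable) if all of its non-zero proper subobjects have smaller (resp.\ no larger) slope $\beta$.

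Short exact sequences in $\cA$ are the exact triangles with all three terms in $\cA$. Hence a map in $\cA$ is injective exactly when its cone lies in $\cA$.
In particular, $B_C\su B$ if and only if $L(-C)\in\cT$ (when $B=L$) or $L(C)\in\cF$ (when $B=L[1]$).
Either condition is an upper bound on $C.H$.

\section{Preliminaries on the stability of line bundles}\label{prelims}

\subsection{Merging Harder-Narasimhan factors}

The positive cone of $S$ is $\cP=\{x\in N^1(S)_\bR \mid x^2>0,\ x.H>0\}$.
By the Hodge Index Theorem, a class $x\in\cP$ has $x.y>0$ whenever $y^2\geq0$ and $y.H>0$. Therefore
\begin{equation}\label{cone}
x\in\cP,\ \ y^2\geq0,\ \ y.H>0 \quad\Longrightarrow\quad x+y\in\cP\ \text{ and }\ (x+y)^2>x^2.
\end{equation}

The first lemma is a version of Bogomolov's instability theorem (see \cite[Theorem 7.3.3]{HL}, and the Bogomolov filtrations in \cite[Section 2]{NR}), and it rests on the same classical identity.
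We need the subsheaves to come from the HN filtration for the given $H$, so we prove it directly.

\begin{lem}\label{merge}
Every non-zero torsion-free sheaf $F$ has a filtration $0=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_n=F$ by terms of its HN filtration whose factors $G_i=F_i/F_{i-1}$ satisfy
$$ \Delta(G_i)\geq0\quad(1\leq i\leq n), \qquad \nu(G_i)-\nu(G_{i+1})\in\cP\quad(1\leq i<n). $$
\end{lem}

\begin{proof}
Among the filtrations by HN terms whose factors all have $\Delta\geq0$, take a shortest one.
There is at least one, namely the full HN filtration, by the Bogomolov inequality.
Let $r_i=\rk(G_i)$ and $\xi=\nu(G_i)-\nu(G_{i+1})$. Then $\xi.H>0$ because the HN slopes decrease. Additivity of the Chern character gives
$$ \frac{\Delta(F_{i+1}/F_{i-1})}{r_i+r_{i+1}}=\frac{\Delta(G_i)}{r_i}+\frac{\Delta(G_{i+1})}{r_{i+1}}-\frac{r_ir_{i+1}}{r_i+r_{i+1}}\,\xi^2. $$
If $\xi^2\leq0$, we could omit $F_i$ and obtain a shorter filtration. So $\xi\in\cP$.
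\end{proof}

\begin{defi}
For each $F$, fix such a filtration, and denote its two end factors by $F^+=G_1\su F$ and $F^-=G_n=F/F_{n-1}$.
\end{defi}

Both have positive rank. Since the $F_i$ are HN terms, if $F$ lies in $\cT$ (resp.\ $\cF$), then so do all of the sheaves $F_i$ and $F/F_i$.

\subsection{A positivity lemma}

Given a real number $b$, put $\kappa=(1+b^2)H^2$ and define two additive functions on $D^b(\Coh S)$ by
$$ f(E)=-\Real\cZ(E)-b\Imag\cZ(E), \qquad w(E)=c_1(E)-\rk(E)(D+bH). $$
For $0\neq E\in\cA$, the number $f(E)$ has the sign of $\beta(E)-b$. On a zero-dimensional sheaf, $f$ is the length.
For a sheaf $F$ of rank $r>0$ we have
$$ f(F)=\ch_2(F)-c_1(F).(D+bH)+\frac r2\big((D+bH)^2-\kappa\big), $$
and so
\begin{equation}\label{square}
w(F)^2=\Delta(F)+2rf(F)+r^2\kappa.
\end{equation}
In particular,
\begin{equation}\label{line}
w(M)^2=2f(M)+\kappa \quad\text{for every line bundle } M.
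\end{equation}

\begin{lem}\label{key}
Let $F$ be a non-zero torsion-free sheaf.
\begin{itemize}
\item[$(1)$] If $F\in\cT$ and $f(F^-)\geq0$, then $w(F)\in\cP$.
\item[$(2)$] If $F\in\cF$ and $f(F^+)\geq0$, then $-w(F)\in\cP$.
\end{itemize}
In both cases, $w(F)^2\geq2f(F)+\kappa$.
\end{lem}

\begin{proof}
Let $G=F^-$ in case (1) and $G=F^+$ in case (2), and let $r=\rk(G)$.
By \eqref{square} we have $w(G)^2\geq r^2\kappa>0$, and the Hodge Index Theorem gives
$$ (w(G).H)^2\geq w(G)^2H^2\geq r^2\kappa H^2>(rbH^2)^2. $$
Hence $w(G).H$ has the same sign as $w(G).H+rbH^2=\Imag\cZ(G)$.
It follows that $w(G)\in\cP$ in case (1), where $G\in\cT$, and that $-w(G)\in\cP$ in case (2), where $G\in\cF$.

By Lemma \ref{merge}, each difference $w(G_i)/r_i-w(G_{i+1})/r_{i+1}$ lies in $\cP$.
Starting from $G_n$ in case (1) and from $G_1$ in case (2), we see that the classes $w(G_i)$ all lie in $\cP$, respectively all in $-\cP$.
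So does their sum $w(F)$.
Finally, all of the products $w(G_i).w(G_j)$ are positive, so \eqref{square} yields
\[ w(F)^2\geq\sum_i\frac{w(G_i)^2}{r_i}\geq\sum_i\big(2f(G_i)+r_i\kappa\big)\geq2f(F)+\kappa. \qedhere \]
\end{proof}

\subsection{Subobjects defined by curves}

The condition $C^2<0$ in Theorem \ref{main} follows from the other conclusions, so we will be free to ignore it in Sections \ref{stabL} and \ref{stabL1}. (Compare \cite[Proposition 5.1]{AM}.)

\begin{pro}\label{negative}
If $B_C$ weakly destabilizes $B$, then $C^2<0$.
\end{pro}

\begin{proof}
Since $\Imag\cZ(B)\geq\Imag\cZ(B_C)>0$, we may take $b=\beta(B)$, so that $f(L)=0$. Put $x=w(B)$.
If $B=L$, let $M=L(-C)\in\cT$, so that $w(M)=x-C$.
If $B=L[1]$, let $M=L(C)\in\cF$, so that $-w(M)=x-C$.
In both cases $f(M)=f(B_C)\geq0$, and Lemma \ref{key} and \eqref{line} give
\begin{equation}\label{curve}
x-C\in\cP, \qquad (x-C)^2-x^2=2f(B_C)\geq0.
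\end{equation}
If $C^2\geq0$, then \eqref{cone}, applied to $x-C$ and $C$, gives $x^2>(x-C)^2$, a contradiction.
\end{proof}

\section{Bridgeland stability of $L$}\label{stabL}

In this section $B=L$.

\subsection{Subobjects of $L$}

We start from the standard description of a non-zero subobject $E\su L$ (compare \cite[Lemma 4.1]{AM}).
The long exact cohomology sequence shows that $E$ is a sheaf in $\cT$, and that the kernel $K$ of the map of sheaves $E\to L$ is $H^{-1}$ of the quotient in $\cA$. Thus $K\in\cF$.
The map is not zero, so we get an exact sequence of sheaves
$$ 0\lfun K\lfun E\lfun \cI_Z\otimes L(-C)\lfun0, $$
with $C$ effective or zero and $Z$ a subscheme of finite length $l(Z)\geq0$.
In particular $E$ is torsion-free, so $\Imag\cZ(E)>0$.
The quotient $\cI_Z\otimes L(-C)$ of $E$ lies in $\cT$. Hence $L(-C)\in\cT$, and $L(-C)\su L$ in $\cA$.

\subsection{Proof of Theorem \ref{main} for $L$}\label{proofL}

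We use induction on $\rk(E)$.
Take $b=\beta(E)$, so that $f(E)=0\geq f(B)$.
A subobject $E'\su B$ with $f(E')>0$ is then non-zero and proper, and it has $\beta(E')>\beta(E)$.
If such an $E'$ has smaller rank than $E$, we apply the induction hypothesis to it and are done.
So we may assume that
\begin{equation}\label{minimal}
f(E')\leq0 \quad\text{for all } E'\su B \text{ in } \cA \text{ with } \rk(E')<\rk(E).
\end{equation}
It suffices to show that $E=L(-C)$ or $f(L(-C))>0$.

If $K=0$, this holds because $f(L(-C))=f(E)+l(Z)=l(Z)$.

If $K\neq0$, we apply \eqref{minimal} to two subobjects of smaller rank.
\begin{itemize}
\item The kernel of $E\to F$, where $F=E^-$, lies in $\cT$, as does $F$. It is therefore a subobject of $E$, and so of $L$, in $\cA$. Hence $f(E^-)\geq f(E)=0$.
\item The sheaf $E/K^+\in\cT$ maps to $L$ with kernel $K/K^+\in\cF$ and torsion cokernel, so it is a subobject of $L$ in $\cA$. Hence $f(K^+)\geq f(E)=0$.
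\end{itemize}
By Lemma \ref{key}, both $w(E)$ and $-w(K)$ lie in $\cP$. Their sum is $w(L(-C))$, so \eqref{line}, \eqref{cone} and Lemma \ref{key} give
$$ 2f(L(-C))+\kappa=w(L(-C))^2>w(E)^2\geq2f(E)+\kappa. $$
Thus $f(L(-C))>f(E)=0$. \qed

\section{Bridgeland stability of $L[1]$}\label{stabL1}

In this section $B=L[1]$.

\subsection{Subobjects of $L[1]$}

Let $E\su L[1]$ be non-zero and proper (compare \cite[Section 6.1]{AM}).
The quotient has $H^0=0$, so it is $Q[1]$ for a non-zero sheaf $Q\in\cF$.
The map $L\to Q$ is not zero, and it is injective because $Q$ is torsion-free. Thus $E$ is the sheaf $Q/L$, and $E\in\cT$.

Let $N\in\cT$ be the quotient of $E$ by its torsion.
The kernel of $Q\to N$ is a torsion-free sheaf of rank $1$ containing $L$, so we get an exact sequence of sheaves
$$ 0\lfun \cI_Z\otimes L(C)\lfun Q\lfun N\lfun0, $$
with $C$ effective or zero and $Z$ of finite length.
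The subsheaf $\cI_Z\otimes L(C)$ of $Q$ lies in $\cF$. Hence $L(C)\in\cF$, and $L(C)|_C\su L[1]$ in $\cA$.

If $N=0$, then $E$ is a non-zero subsheaf of $L(C)|_C$ of colength $l(Z)$, so $C\neq0$ and $\Imag\cZ(E)=C.H>0$.
If $N\neq0$, then $\Imag\cZ(E)\geq\Imag\cZ(N)>0$.
In both cases $\beta(E)$ is finite.

\subsection{Proof of Theorem \ref{main} for $L[1]$}

As in Section \ref{proofL}, we take $b=\beta(E)$, and by induction on $\rk(E)$ we may assume \eqref{minimal}.
It suffices to show that $E=L(C)|_C$ or $f(L(C)|_C)>0$.

If $N=0$, this holds because $f(L(C)|_C)=f(E)+l(Z)=l(Z)$.

If $N\neq0$, we again apply \eqref{minimal} to two subobjects of smaller rank.
\begin{itemize}
\item The kernel of $E\to N^-$ is an extension of $\ker(N\to N^-)\in\cT$ by a torsion sheaf, so it lies in $\cT$. It is therefore a subobject of $E$, and so of $L[1]$, in $\cA$. Hence $f(N^-)\geq0$.
\item Since $Q^+$ and $Q/Q^+$ lie in $\cF$, the composition $L[1]\to Q[1]\to(Q/Q^+)[1]$ is surjective in $\cA$. Its kernel has Chern character $\ch(E)-\ch(Q^+)$. Hence $f(Q^+)\geq0$.
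\end{itemize}
By Lemma \ref{key}, both $w(N)$ and $-w(Q)$ lie in $\cP$. Their sum is $-w(L(C))$, so
$$ 2f(L(C))+\kappa=w(L(C))^2>w(Q)^2\geq2f(Q)+\kappa. $$
Thus $f(L(C)|_C)=f(L(C))-f(L)>f(Q)-f(L)=f(E)=0$. \qed

\begin{remark}\label{maximal}
The curves with $B_C\su B$ have bounded degree $C.H$, so they fall into finitely many numerical classes.
If $B$ is not stable, we can therefore choose a weakly destabilizing $B_C$ of largest slope.
By Theorem \ref{main}, its slope is the largest among all non-zero proper subobjects of $B$, and every such subobject attaining it is of the form $B_{C'}$ with $C'^2<0$.
\end{remark}

\section{Surfaces with at most one negative irreducible curve}\label{fewcurves}

It remains to specialize to the surfaces considered in \cite{AM}.

\begin{proof}[Proof of Corollary \ref{cases}]
Distinct irreducible curves meet non-negatively, so a curve with $C^2<0$ has an irreducible component of negative self-intersection.
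The first statement now follows from Theorem \ref{main}.

For the second, let $C$ be the curve given by Theorem \ref{main}. If $C=C_1$ we are done, so suppose that $C\neq C_1$.
Write $C=mC_1+C'$, where $C'$ is effective or zero and does not contain $C_1$. Then $m\geq1$ and $C'^2\geq0$.
We have $B_{C_1}\su B$ because $C_1.H\leq C.H$.
With $b=\beta(B)$ and $x=w(B)$, it follows from \eqref{curve}, \eqref{cone} and \eqref{line} that
\begin{align*}
0\leq(x-C)^2-x^2&\leq(x-mC_1)^2-x^2=m\,(mC_1^2-2x.C_1)\\
&\leq m\,(C_1^2-2x.C_1)=2m\,f(B_{C_1}).
\end{align*}
The second inequality is strict if $C'\neq0$, and the third is strict if $m>1$.
Hence $f(B_{C_1})>0$, that is, $\beta(B_{C_1})>\beta(B)$.
\end{proof}

\end{document}
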